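\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\ac}{{\mathrm{ac}}}
\newcommand{\sing}{{\mathrm{s}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Subordinacy Theory for Block CMV Matrices]{Subordinacy Theory for Extended CMV Matrices with Matrix-Valued Coefficients}
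\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary extended CMV matrix with $d\times d$ Verblunsky coefficients, we describe the singular part, the absolutely continuous part, and the multiplicity of the latter through the solutions of the generalized eigenvalue equation. The case $d=1$ contains the theorem of Guo, Damanik, and Ong. The classical formulation, by ratios of norms of two solutions, holds for every $d$ along a suitable sequence of length scales. With all length scales it fails for every $d\ge2$: the spectrum can be purely singular although no non-zero solution is asymptotically smaller than another. For $d=1$ we also characterize the singular part with respect to Hausdorff measure of any dimension in $(0,1]$.
\end{abstract}

\maketitle

\section{Introduction}

Subordinacy theory reads off the spectral type of a one-dimensional operator from the relative size of the solutions of its eigenvalue equation. It originates with Gilbert and Pearson \cite{GP87}, who showed that the singular spectral measure of a half-line Schr\"odinger operator lives on the energies at which the solution satisfying the boundary condition is asymptotically smaller than the other solutions. Gilbert \cite{G89} treated the whole line, Khan and Pearson \cite{KP92} Jacobi matrices, Simon \cite{S05} half-line CMV matrices, and Levi \cite{L23} star-like graphs. Our starting point is the theorem of Guo, Damanik, and Ong \cite{GDO} on extended CMV matrices: the singular part is carried by the points where some solution is subordinate at both ends, and the absolutely continuous part by the points where one of the two ends has no subordinate solution.

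In all these results, each end has a two-dimensional space of solutions. Much less is known when the coefficients are $d\times d$ matrices, and the existing work concerns block Jacobi matrices. Oliveira and Carvalho \cite{OC} extended the Last-Simon description \cite{LS99} of the absolutely continuous spectrum, with multiplicities, to real symmetric blocks with bounded and boundedly invertible off-diagonal terms. Moszy\'nski and \'Swiderski \cite{MS} found a sufficient condition for purely absolutely continuous spectrum of maximal multiplicity, and they point out that extending the whole theory meets unsolved problems. In response to a question of Jitomirskaya, Wang, Xu, and Zhou \cite{WXZ} proved that a dynamically defined operator on a strip is purely absolutely continuous where its cocycle is partially hyperbolic and bounded on the center bundle.

We prove a full subordinacy theorem for every $d$, with no assumption on the Verblunsky coefficients. For $d=1$ our notion of subordinacy is the usual one, so the theorem contains that of \cite{GDO}. The proof also applies to bounded block Jacobi matrices, where it extends the criterion of \cite{WXZ} to an exact description of the absolutely continuous part.

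For $d\ge2$ our definition is not a limit of ratios of norms of two solutions, and one would like to know whether such a definition can work. We answer this as well. It works if the limit is taken along a suitable sequence of length scales, independent of the spectral parameter. If all length scales are used, it fails for every $d\ge2$, even for coefficients that tend to zero.

Finally, we sharpen the theorem of \cite{GDO} in the scalar case by characterizing the singular part with respect to Hausdorff measures. On the half line this is the theory of Jitomirskaya and Last \cite{JL99}. On the whole line, sufficient conditions were given in \cite{DKL00, JL00} and, for CMV matrices, in \cite{MO14}. An example of Levi \cite{L25} shows that the dimensions of the half-line measures do not determine the answer.

Section~\ref{s.2} contains the statements and Section~\ref{s.3} the background. The estimates for solutions are derived in Section~\ref{s.4}. We prove the positive results in Section~\ref{s.5}, construct the counterexample in Section~\ref{s.6}, and prove the corollaries in Section~\ref{s.7}.

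\section{Setting and Main Results}\label{s.2}

We use the conventions of \cite{DPS08}. Inner products are linear in the second argument, and all measures are completed. Let $\{\alpha_n\}_{n\in\Z}$ be $d\times d$ matrices with $\|\alpha_n\|<1$. Put
$$
\Theta(\alpha)=\begin{pmatrix}\alpha^*&\rho^L\\ \rho^R&-\alpha\end{pmatrix},\qquad \rho^L=(1-\alpha^*\alpha)^{1/2},\quad \rho^R=(1-\alpha\alpha^*)^{1/2},
$$
and let the unitary matrix $\Theta(\alpha_n)$ act on the sites $n,n+1$. The \emph{extended CMV matrix} is the unitary operator on $\ell^2(\Z,\C^d)$ given by
$$
\CE=\CL\CM,\qquad \CL=\bigoplus_{k\in\Z}\Theta(\alpha_{2k}),\quad \CM=\bigoplus_{k\in\Z}\Theta(\alpha_{2k+1}).
$$
Let $P(\cdot)$ be its spectral resolution, with $d\times d$ blocks $P_{nm}(\cdot)$. The \emph{canonical spectral measure} is $\Lambda=\tr P_{00}+\tr P_{11}$, with Lebesgue decomposition $\Lambda=\Lambda_\ac+\Lambda_\sing$.

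A \emph{solution} at $z\ne0$ is any sequence $u:\Z\to\C^d$ with
\begin{equation}\label{e.ev}
\CE u=zu.
\end{equation}
For a sequence $y$, set $\Gamma_ky=(y_{2k},(\CM y)_{2k})\in\C^{2d}$. For each $c\in\C^{2d}$ there is exactly one solution with $\Gamma_0u=c$. We write it as $u_n=U_nc$, where $U_n=U_n(z)$ is a $d\times2d$ matrix. For $z\in\partial\D$, the \emph{Wronskian} of two solutions is the non-degenerate Hermitian form
$$
[u,v]=\ip{\Gamma_ku}{J\Gamma_kv},\qquad J=\diag(1_d,-1_d),
$$
which does not depend on $k$. For $\Lambda$-almost every $z$, the columns of the infinite matrix $K(z)=(dP_{nm}/d\Lambda)(z)$ are solutions. Their span $\CG(z)\neq\{0\}$ is the space of \emph{generalized eigenfunctions}, and its dimension is the spectral multiplicity at $z$. These facts are reviewed in Section~\ref{s.3}.

Let $\Z_+=\{0,1,\ldots\}$ and $\Z_-=\{-1,-2,\ldots\}$. For integers $L\ge0$, let $\|y\|_{\pm,L}^2$ be the sum of $|y_n|^2$ over the first $L$ sites of $\Z_\pm$, and extend this quantity to real $L$ by linear interpolation. We write $\|y\|_\pm$ when $L=\infty$. In $\|U\|_{\pm,L}$ we use the Hilbert-Schmidt norm of $U_n$. Ratios of these norms are monotone between consecutive integers, so limits may be taken along the integers.

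\begin{definition}\label{d.sub}
Let $z\in\partial\D$.

(a) A solution $v$ is \emph{tempered at $\pm\infty$} if $\liminf_{L\to\infty}L^{-1}\|v\|_{\pm,L}^2<\infty$.

(b) A solution $u$ is \emph{subordinate at $\pm\infty$} if
\begin{equation}\label{e.sub}
\lim_{L\to\infty}\frac{\|u\|_{\pm,L}}{\|U\|_{\pm,L}}=0
\end{equation}
and $[u,v]=0$ for every solution $v$ that is tempered at $\pm\infty$. These solutions, including $u=0$, form a vector space $S_\pm(z)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t.main}
Let $\CE$ be an extended CMV matrix with $d\times d$ coefficients.
\begin{itemize}
\item[{\rm (a)}] The set
$$
\CS=\{z\in\partial\D: S_+(z)\cap S_-(z)\ne\{0\}\}
$$
has zero Lebesgue measure and supports $\Lambda_\sing$. In fact, $\CG(z)\subseteq S_+(z)\cap S_-(z)$ for $\Lambda_\sing$-almost every $z$.
\item[{\rm (b)}] For Lebesgue almost every $z$, the absolutely continuous part of $\CE$ has multiplicity
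$$
2d-\dim S_+(z)-\dim S_-(z)
$$
at $z$. Hence
$$
\mathcal A=\{z\in\partial\D\setminus\CS:\dim S_+(z)+\dim S_-(z)<2d\}
$$
is an essential support of $\Lambda_\ac$, and $\Lambda_\sing(\mathcal A)=0$.
\item[{\rm (c)}] For $\Lambda_\ac$-almost every $z$, the space $\CG(z)$ consists exactly of the solutions that are tempered at both $\pm\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=1$, a non-zero solution is subordinate in our sense if and only if it is subordinate in the sense of \cite{GP87, GDO}; see Lemma~\ref{l.scalar}. Thus $\CS$ and $\mathcal A$ are then the sets in the main theorem of \cite{GDO}. For any $d$, removing the countably many eigenvalues from $\CS$ separates the singular continuous part from the pure point part.
\end{remark}

For $d\ge2$ one cannot ask a subordinate solution to be smaller than every independent solution, as direct sums show. The natural requirement is that it be smaller than every solution with which it has a non-zero Wronskian. The next two theorems determine how far this is correct.

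\begin{theorem}\label{t.ratio}
Let $\CE$ be as above. Every sequence of integers tending to $+\infty$ has a subsequence $\{L_k\}$ with the following property. Let $R_\pm(z)$ be the set of solutions $u$ such that
$$
\lim_{k\to\infty}\frac{\|u\|_{\pm,L_k}}{\|v\|_{\pm,L_k}}=0\quad\text{for every solution $v$ with $[u,v]\ne0$.}
$$
Then $R_\pm(z)=S_\pm(z)$ for Lebesgue almost every $z$, and $\CG(z)\subseteq R_+(z)\cap R_-(z)$ for $\Lambda_\sing$-almost every $z$.
\end{theorem}

So part (a) and the multiplicity formula of Theorem~\ref{t.main} hold with $R_\pm$ in place of $S_\pm$. The passage to a subsequence cannot be avoided, whichever pairs of solutions one compares:

\begin{theorem}\label{t.counter}
For every $d\ge2$ there is an extended CMV matrix with $d\times d$ coefficients such that $\alpha_n\to0$ as $|n|\to\infty$, the spectrum is purely singular continuous, and
$$
\limsup_{L\to\infty}\frac{\|u\|_{\pm,L}}{\|v\|_{\pm,L}}=\infty
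$$
for both signs, every $z\in\partial\D$, and every pair of linearly independent solutions $u,v$ of \eqref{e.ev}.
\end{theorem}

We turn to the quantitative result for $d=1$. Define the Gram matrices $G_{\pm,L}$ by $\ip{c}{G_{\pm,L}c}=\|Uc\|_{\pm,L}^2$. Following \cite{KKL03}, let $L_\pm(\eps)$ be the least $L$ with $\det G_{\pm,L}=\eps^{-2}$. Put
$$
G(\eps,z)=G_{+,L_+(\eps)}+G_{-,L_-(\eps)}.
$$
For any $d$, let $\Omega(\cdot)=\Gamma_0P(\cdot)\Gamma_0^*$ be the $2d\times2d$ spectral measure, and let
$$
\CP_\eps(z)=\int_{\partial\D}\frac{\eps^2}{\eps^2+|\zeta-z|^2}\,d\Omega(\zeta).
$$

\begin{theorem}\label{t.haus}
Let $d=1$.
\begin{itemize}
\item[{\rm (a)}] For all $z\in\partial\D$ and $0<\eps\le1$,
$$
\tfrac1{33}\,G(\eps,z)^{-1}\le\CP_\eps(z)\le5\,G(\eps,z)^{-1}.
$$
\item[{\rm (b)}] For $0<\beta\le1$, let $\CS_\beta$ be the set of $z\in\partial\D$ at which some solution $u\ne0$ obeys
$$
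\liminf_{\eps\downarrow0}\ \eps^\beta\left(\|u\|_{+,L_+(\eps)}^2+\|u\|_{-,L_-(\eps)}^2\right)=0.
$$
Then $\CS_\beta$ is a null set for the $\beta$-dimensional Hausdorff measure $h^\beta$, and the restriction of $\Lambda$ to $\partial\D\setminus\CS_\beta$ vanishes on every $h^\beta$-null set.
\end{itemize}
\end{theorem}

In applications, subordinacy is most often excluded by exhibiting bounded solutions. Theorem~\ref{t.main} gives a criterion of this kind that captures the entire absolutely continuous part.

\begin{coro}\label{c.span}
For any $d$, let $\mathcal B$ be the set of $z\in\partial\D$ at which the solutions that are tempered at one end at least span the space of all solutions. Then the restriction of $\Lambda$ to $\mathcal B$ equals $\Lambda_\ac$.
\end{coro}

\begin{coro}\label{c.jacobi}
Let $(Hu)_n=C_{n-1}^*u_{n-1}+V_nu_n+C_nu_{n+1}$ be a bounded operator on $\ell^2(\Z,\C^d)$ with $C_n$ invertible and $V_n=V_n^*$. Then Theorems~\ref{t.main} and~\ref{t.ratio} and Corollary~\ref{c.span} hold for $H$, with $\R$ in place of $\partial\D$ and with
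$$
[u,v]=i\ip{C_{-1}u_0}{v_{-1}}-i\ip{u_{-1}}{C_{-1}v_0}.
$$
\end{coro}

This contains \cite[Theorem~1.1]{WXZ}. In the setting of that theorem the stable and center solutions are bounded at $+\infty$ and the unstable ones at $-\infty$, so the energy lies in $\mathcal B$. Here no underlying dynamics, dominated splitting, or exponential rate is needed.

\section{Preliminaries}\label{s.3}

The material in this section is essentially standard. We include proofs in the form that we need.

\subsection{Wronskians and Transfer Matrices}

With $\tilde y=\CM y$, the equation $\CE y=z(y-f)$ consists of one relation for each block $\Theta(\alpha_n)$. Since $\rho^L$ and $\rho^R$ are invertible, this relation determines $(y_{n+1},\tilde y_{n+1})$ from $(y_n,\tilde y_n)$ and conversely. So for any $f$ and $k$, the equation has a unique solution with prescribed $\Gamma_ky$. A solution of \eqref{e.ev} is also determined by $(u_0,u_1)$.

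For arbitrary sequences put $W_k(x,y)=\ip{\Gamma_kx}{J\Gamma_ky}$. Unitarity of $\Theta(\alpha_{2k+1})$ gives $W_{k+1}(x,y)=\ip{\tilde x_{2k+1}}{\tilde y_{2k+1}}-\ip{x_{2k+1}}{y_{2k+1}}$. Unitarity of $\Theta(\alpha_{2k})$ then yields Green's formula,
\begin{equation}\label{e.green}
W_k(x,y)-W_{k+1}(x,y)=\sum_{n=2k}^{2k+1}\big(\ip{x_n}{y_n}-\ip{(\CE x)_n}{(\CE y)_n}\big).
\end{equation}
In particular, the Wronskian is constant.

Let $u$ be a solution at $z=e^{i\theta}$ and $u'=e^{-i\theta/2}\CM u$. Put $\Phi_n=\Phi_n(u)=(u_n,u_n')$ for even $n$ and $\Phi_n=(u_n',u_n)$ for odd $n$. For either parity, the block relations become
\begin{equation}\label{e.transfer}
\Phi_{n+1}=A(\alpha_n,\theta)\Phi_n,\qquad A(\alpha,\theta)=\begin{pmatrix}\rho^L&0\\0&\rho^R\end{pmatrix}^{-1}\begin{pmatrix}e^{i\theta/2}&-\alpha^*\\-\alpha&e^{-i\theta/2}\end{pmatrix}.
\end{equation}
We have $A^*JA=AJA^*=J$. Hence $\ip{\Phi_n}{J\Phi_n}=[u,u]$ and
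\begin{equation}\label{e.ident}
|\Phi_n|^2=2|u_n|^2-(-1)^n[u,u],\qquad U_nJU_n^*=(-1)^n1_d.
\end{equation}

\subsection{Generalized Eigenfunctions}

Let $\nu=\sum_n2^{-|n|}\tr P_{nn}$. For $\nu$-almost every $z$, the matrix $(dP_{nm}/d\nu)(z)$ is non-zero and positive semi-definite, and its columns solve \eqref{e.ev}. If its diagonal blocks at $0$ and $1$ both vanished, each column would vanish at these two sites and hence everywhere. So $\Lambda$ is equivalent to $\nu$, and $K$ is well defined.

Let $D=d\Omega/d\Lambda=\Gamma_0K\Gamma_0^*$. From $K=U\Gamma_0K$ and $K=K^*$ we get $K=UDU^*$, so that $\CG(z)=U\Ran D(z)$. For $u=UDb$ we have $|u_n|^2\le\ip{b}{Db}\tr K_{nn}$. Therefore each $u\in\CG(z)$ satisfies, for integers $L\geq1$,
\begin{equation}\label{e.BL}
\|u\|_{\pm,L}^2\le C_u\,L\,B_L(z),\qquad B_L=\frac1L\sum_{n=-L}^{L-1}\tr K_{nn},\qquad\int B_L\,d\Lambda=2d.
\end{equation}
By Fatou's lemma, for $\Lambda$-almost every $z$ all of $\CG(z)$ is tempered at both ends. This is the argument of Last and Simon \cite{LS99}.

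\begin{lemma}\label{l.var}
For $z\in\partial\D$, $\eps>0$, and $c\in\C^{2d}$,
$$
\ip{c}{\CP_\eps(z)^{-1}c}=\min\left\{\|y\|^2+\eps^{-2}\|(\CE-z)y\|^2:y\in\ell^2,\ \Gamma_0y=c\right\}.
$$
\end{lemma}

\begin{proof}
Let $Q=1+\eps^{-2}(\CE-z)^*(\CE-z)$. Then $\CP_\eps=\Gamma_0Q^{-1}\Gamma_0^*$, which is invertible since $\Gamma_0$ is onto. The vector $y=Q^{-1}\Gamma_0^*\CP_\eps^{-1}c$ satisfies $\Gamma_0y=c$ and is $Q$-orthogonal to $\ker\Gamma_0$. So it is the minimizer, and $\ip{y}{Qy}=\ip{c}{\CP_\eps^{-1}c}$.
\end{proof}

\subsection{Schur Functions and Weyl Solutions}

On $\Z_+$, we call the second component of $\Gamma_0y$ the \emph{input} of $y$ and the first component its \emph{output}. On $\Z_-$ the roles are reversed.

\begin{lemma}\label{l.weyl}
There are analytic functions $s_\pm$ on $\D$, whose values are $d\times d$ contractions, with the following properties.
\begin{itemize}
\item[{\rm (a)}] For $0<|\zeta|<1$, the solution $y$ at $1/\zeta$ with input $a$ and output $s_\pm(\zeta)a$ obeys $(|\zeta|^{-2}-1)\|y\|_\pm^2=|a|^2-|s_\pm(\zeta)a|^2$.
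\item[{\rm (b)}] For almost every $z\in\partial\D$, let $s=s_\pm(\bar z)$ be the radial limit. Let $\Psi^\pm a$ be the solution at $z$ with input $a$ and output $sa$, and $\tilde\Psi^\pm b$ the one with input $s^*b$ and output $b$. For $n\in\Z_\pm$, every entry of $\Psi^\pm_n$ and $\tilde\Psi^\pm_n$ has norm at most $1$ in $L^2(d\theta/2\pi)$.
\item[{\rm (c)}] The matrix $1-s_-s_+$ is invertible almost everywhere on $\partial\D$.
\end{itemize}
\end{lemma}

\begin{proof}
By the block structure of $\CL$ and $\CM$, the map
$$
(y|_{\Z_\pm},\text{input})\mapsto((\CE y)|_{\Z_\pm},\text{output})
$$
is a well-defined unitary operator $\mathsf V=\left(\begin{smallmatrix}\mathsf A&\mathsf B\\ \mathsf C&\mathsf D\end{smallmatrix}\right)$ on $\ell^2(\Z_\pm,\C^d)\oplus\C^d$. If $\mathsf V(y,a)=(\lambda y,b)$ with $\lambda\ne0$, then $y$ is the restriction of the solution at $\lambda$ with input $a$ and output $b$. Define
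$$
\psi(\zeta)=\zeta(1-\zeta\mathsf A)^{-1}\mathsf B,\qquad\tilde\psi(\zeta)=(1-\bar\zeta\mathsf A^*)^{-1}\mathsf C^*,\qquad s_\pm=\mathsf D+\mathsf C\psi.
$$
Direct substitution gives
$$
\mathsf V(\psi a,a)=(\zeta^{-1}\psi a,s_\pm a),\qquad \mathsf V^*(\bar\zeta\tilde\psi b,b)=(\tilde\psi b,s_\pm^*b).
$$
Taking norms in the first identity proves (a). The two identities also show that on $\Z_\pm$ the entries of $\Psi^\pm$ and $\tilde\Psi^\pm$ are the radial limits at $\bar z$ of those of $\psi$ and $\tilde\psi$. Since $\mathsf A\mathsf A^*+\mathsf B\mathsf B^*=1=\mathsf A^*\mathsf A+\mathsf C^*\mathsf C$, telescoping gives
$$
\sum_{k\ge0}\mathsf A^k\mathsf B\mathsf B^*\mathsf A^{*k}\le1,\qquad\sum_{k\ge0}\mathsf A^{*k}\mathsf C^*\mathsf C\mathsf A^k\le1.
$$
So the entries of $\psi$, and the conjugates of those of $\tilde\psi$, lie in the unit ball of the Hardy space $H^2$. This proves (b). By (a), $s_+(\zeta)$ is a strict contraction for $\zeta\ne0$. Thus $\det(1-s_-s_+)$ is a bounded analytic function that is not identically zero, and (c) follows.
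\end{proof}

\section{Jitomirskaya-Last Inequalities}\label{s.4}

In this section $z\in\partial\D$ and one half line are fixed, and we write $\|\cdot\|_L$ for $\|\cdot\|_{\pm,L}$. We compare an approximate solution with exact solutions in two ways. The second is the variation of constants used in \cite{JL99}. The first does not involve $\|U\|_L$, and so it is unaffected by rapidly growing solutions.

\begin{lemma}\label{l.two}
Let $y$ be any sequence, $f=y-\bar z\CE y$, and $c=\Gamma_0y$. For every integer $L\ge2$ and every solution $v$,
\begin{align}
|W_0(v,y)|&\le\left(6L^{-1}\|y\|_L+2\|f\|_L\right)\|v\|_L,\label{e.first}\\
\|y-Uc\|_L&\le\|U\|_L^2\,\|f\|_L.\label{e.second}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e.green},
\begin{equation}\label{e.step}
W_k(v,y)-W_{k+1}(v,y)=\ip{v_{2k}}{f_{2k}}+\ip{v_{2k+1}}{f_{2k+1}}.
\end{equation}
The first $L$ sites contain $N=\lfloor L/2\rfloor\ge L/3$ pairs $\{2k,2k+1\}$. For each of them, $|W_0-W_k|\le\|v\|_L\|f\|_L$. On such a pair, $\CM v$ has the same norm as $v$, and $\CM y$ the same norm as $y-f$. Hence the sum of $|W_k|$ over these pairs is at most $\|v\|_L(2\|y\|_L+\|f\|_L)$. Averaging over $k$ gives \eqref{e.first}.

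Define $c_k$ by $\Gamma_k(Uc_k)=\Gamma_ky$, so that $c_0=c$. The vector $\Gamma_ky$ determines $y_{2k-1}$ and $y_{2k}$, and $W_k(Ub,y)=\ip{b}{Jc_k}$. With \eqref{e.step}, this gives
\begin{equation}\label{e.voc}
y_n=U_nc_{\lceil n/2\rceil},\qquad J(c_k-c_{k+1})=U_{2k}^*f_{2k}+U_{2k+1}^*f_{2k+1}.
\end{equation}
Consequently, for $n\in\Z_\pm$,
\begin{equation}\label{e.volterra}
|y_n-U_nc|\le\sum_{m\in\Z_\pm,\ |m|\le|n|}|U_nJU_m^*f_m|,
\end{equation}
and \eqref{e.second} follows from the Cauchy-Schwarz inequality.
\end{proof}

Taking $y$ to be a solution in \eqref{e.first}, we obtain
\begin{equation}\label{e.wr}
L\,|[u,v]|\le6\|u\|_L\|v\|_L.
\end{equation}
In particular, $\|U\|_L\to\infty$. For $d=1$ it also follows that $\det G_{\pm,L}\ge L^2/36$ for these $L$, so $L_\pm(\eps)$ is well defined.

\begin{lemma}\label{l.crit}
Let $u$ be a solution. Suppose there are sequences $y^\eps$ such that, as $\eps\downarrow0$,
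$$
\Gamma_0y^\eps\to\Gamma_0u,\qquad\eta(\eps):=\eps\|y^\eps\|_\pm^2+\eps^{-1}\|(\CE-z)y^\eps\|_\pm^2\to0.
$$
Then $u\in S_\pm(z)$. Moreover, every solution $v$ with $[u,v]\ne0$ obeys
\begin{equation}\label{e.rate}
L\,\|v\|_L^{-2}=O(\eta(1/L))\quad\text{as }L\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $\eps=1/L$, \eqref{e.first} gives $|W_0(v,y^\eps)|\le8(\eta(\eps)/L)^{1/2}\|v\|_L$. The left side tends to $|[u,v]|$. This proves \eqref{e.rate}, and so $v$ is not tempered if $[u,v]\ne0$. For $\eps=\|U\|_L^{-2}$, \eqref{e.second} gives
$$
\|u\|_L\le\|U\|_L\left(|\Gamma_0u-\Gamma_0y^\eps|+2\eta(\eps)^{1/2}\right),
$$
which proves \eqref{e.sub}.
\end{proof}

\begin{lemma}\label{l.scalar}
Let $d=1$. A solution $u\ne0$ belongs to $S_\pm(z)$ if and only if $\|u\|_L/\|v\|_L\to0$ for every solution $v$ that is linearly independent of $u$.
\end{lemma}

\begin{proof}
For such $v$, the norm $\|U\|_L$ is comparable to $\|u\|_L+\|v\|_L$. So the stated condition is equivalent to \eqref{e.sub}. Assume that it holds. If $[u,u]\ne0$, choose $v$ with $[u,v]=0$ and $[v,v]=-[u,u]$. The second identity in \eqref{e.ident} then reads $|u_n|^2-|v_n|^2=(-1)^n[u,u]$, so that $\|u\|_L=\|v\|_L$ for even $L$, a contradiction. Hence $[u,u]=0$. Any $v$ with $[u,v]\ne0$ is therefore independent of $u$, and \eqref{e.wr} gives $L=o(\|v\|_L^2)$. Thus $v$ is not tempered.
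\end{proof}

The next proof uses the length scale of \cite{KKL03}. For related estimates of half-line Weyl functions by Gram matrices, see \cite{AJ11, DT05, LYZ}.

\begin{proof}[Proof of Theorem~\ref{t.haus}(a)]
Fix a sign and let $L=L_\pm(\eps)$. Write $G=G_{\pm,L}=\sum_nw_nU_n^*U_n$. The non-zero weights $w_n$ equal $1$, except possibly at the outermost site $n_*$ of their support. The matrix $G^{1/2}JG^{1/2}$ has determinant $-\eps^{-2}$, and by \eqref{e.ident} its trace $t=\sum(-1)^nw_n$ lies in $[-1,1]$. So its eigenvalues have modulus between $1/(2\eps)$ and $2/\eps$, and
\begin{equation}\label{e.gram}
JG^{-1}J\le4\eps^2G,\qquad\sum_{n,m}w_nw_m|U_nJU_m^*|^2=t^2+2\eps^{-2}\le3\eps^{-2}.
\end{equation}
If $w_n\ne0$, every term in \eqref{e.volterra} has $w_m=1$, except possibly the term $m=n=n_*$, for which $|U_nJU_m^*|=1$. Therefore, in the notation of Lemma~\ref{l.two},
\begin{equation}\label{e.sharp}
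\|y-Uc\|_L\le2\eps^{-1}\|f\|_\pm.
\end{equation}
This implies $\|Uc\|_L^2\le5(\|y\|_\pm^2+\eps^{-2}\|f\|_\pm^2)$. Adding the two half lines and using Lemma~\ref{l.var}, we get $G(\eps,z)\le5\CP_\eps^{-1}$.

Conversely, given $c$, put $f_n=\pm w_nU_nG^{-1}Jc$ on $\Z_\pm$, using on each half line its own $G$ and $w_n$. Solve $y-\bar z\CE y=f$ with $\Gamma_0y=c$. By \eqref{e.gram}, $\|f\|_\pm\le2\eps\|Uc\|_L$, and then $\|y\|_L\le5\|Uc\|_L$ by \eqref{e.sharp}. Since $\sum_{m\in\Z_\pm}U_m^*f_m=\pm Jc$, \eqref{e.voc} shows that $c_k=0$ for large $|k|$. Summing \eqref{e.voc} from infinity, we see that $y$ vanishes beyond $n_*$ and that $|y_{n_*}|\le|f_{n_*}|$. Hence
$$
\|y\|_\pm^2+\eps^{-2}\|f\|_\pm^2\le(25+4\eps^2+4)\|Uc\|_L^2.
$$
Lemma~\ref{l.var} now gives $\CP_\eps^{-1}\le33\,G(\eps,z)$. Taking inverses completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{t.main}, \ref{t.ratio}, and \ref{t.haus}}\label{s.5}

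We write $I_\eps(z)=\{\zeta\in\partial\D:|\zeta-z|\le\eps\}$. For a space $X$ of solutions, $X^{[\perp]}$ is its orthogonal complement with respect to the Wronskian. The differentiation and covering theorems that we use are in \cite[Chapter~2]{M95}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
We first determine $S_\pm(z)$ for Lebesgue almost every $z$. Let $X_\pm(z)$ be the span of the solutions $\Psi^\pm a$ and $\tilde\Psi^\pm b$ of Lemma~\ref{l.weyl}. By that lemma, the functions
\begin{equation}\label{e.BL2}
B_L'(z)=\frac1L\sum_\pm\left(\|\Psi^\pm\|_{\pm,L}^2+\|\tilde\Psi^\pm\|_{\pm,L}^2\right)
\end{equation}
are bounded in $L^1(d\theta)$. So $\liminf B_L'<\infty$ almost everywhere. At such $z$ all of $X_\pm$ is tempered at $\pm\infty$, and therefore $S_\pm\subseteq X_\pm^{[\perp]}$.

Let $s=s_\pm(\bar z)$. A solution $u$ with input $a$ and output $b$ lies in $X_\pm^{[\perp]}$ exactly when $a=s^*b$ and $b=sa$. In that case $|sa|=|a|$. Let $\zeta=\bar z/(1+\eps)$, and let $y^\eps$ be the solution at $(1+\eps)z$ with input $a$ and output $s_\pm(\zeta)a$. Then $\Gamma_0y^\eps\to\Gamma_0u$, and Lemma~\ref{l.weyl}(a) gives
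\begin{equation}\label{e.eta1}
\eta(\eps)=2\eps\|y^\eps\|_\pm^2\le|sa|^2-|s_\pm(\zeta)a|^2\le2|a|^2\,\|s-s_\pm(\zeta)\|\to0.
\end{equation}
By Lemma~\ref{l.crit}, $u\in S_\pm$. Since every tempered solution lies in $S_\pm^{[\perp]}$, we have shown that for almost every $z$,
\begin{equation}\label{e.SX}
S_\pm=X_\pm^{[\perp]},\qquad X_\pm=\{\text{solutions tempered at }\pm\infty\}.
\end{equation}

(a) At such $z$, let $u\in S_+\cap S_-$ and $\Gamma_0u=(p,q)$. Then $p=s_+(\bar z)q$ and $q=s_-(\bar z)p$. By Lemma~\ref{l.weyl}(c), this forces $u=0$ for almost every $z$. So $\CS$ has zero Lebesgue measure.

For $\Lambda_\sing$-almost every $z$, the differentiation theorems give
$$
\frac{\eps}{\Lambda(I_\eps(z))}\to0,\qquad\frac{\Omega(I_\eps(z))}{\Lambda(I_\eps(z))}\to D(z).
$$
Given $u=UD(z)b\in\CG(z)$, put $y^\eps=P(I_\eps(z))\Gamma_0^*b/\Lambda(I_\eps(z))$. Then $\Gamma_0y^\eps\to D(z)b=\Gamma_0u$ and $\|(\CE-z)y^\eps\|\le\eps\|y^\eps\|$. On either half line,
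\begin{equation}\label{e.eta2}
\eta(\eps)\le2\eps\,\frac{\ip{b}{\Omega(I_\eps(z))b}}{\Lambda(I_\eps(z))^2}=O\left(\frac{\eps}{\Lambda(I_\eps(z))}\right).
\end{equation}
Lemma~\ref{l.crit} shows that $u\in S_+\cap S_-$. As $\CG(z)\ne\{0\}$, we have $z\in\CS$.

(b), (c) Let $\Omega'=d\Omega_\ac/d\theta=D\,d\Lambda_\ac/d\theta$. Its rank is the multiplicity of the absolutely continuous part. We claim that for Lebesgue almost every $z$,
\begin{equation}\label{e.range}
U\Ran\Omega'(z)=X_+(z)\cap X_-(z).
\end{equation}
Where $\Omega'\ne0$, the left side is $\CG(z)$. So the inclusion $\subseteq$ follows from \eqref{e.BL} and \eqref{e.SX}.

For the other inclusion we use a cutoff, in the spirit of Kiselev and Last \cite{KL00}. Let $v\in X_+\cap X_-$. Since $\liminf B_L'<\infty$, we have $\|v\|_{+,L}^2+\|v\|_{-,L}^2=O(L)$ along a sequence $L\to\infty$. Fix a Lipschitz function $\chi$ that equals $1$ near $0$ and vanishes outside $[-\frac12,\frac12]$, and put $y_n=\chi(n/L)v_n$. For large $L$ we have $\Gamma_0y=\Gamma_0v$, and
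$$
((\CE-z)y)_n=\sum_{|m-n|\le2}\big(\chi(m/L)-\chi(n/L)\big)\CE_{nm}v_m.
$$
Thus $\|y\|^2+L^2\|(\CE-z)y\|^2=O(L)$ along the sequence. By Lemma~\ref{l.var} with $\eps=1/L$, for every $b\in\C^{2d}$,
$$
|\ip{b}{\Gamma_0v}|^2\le\ip{b}{\CP_\eps b}\ip{\Gamma_0v}{\CP_\eps^{-1}\Gamma_0v}\le C\eps^{-1}\ip{b}{\CP_\eps b}.
$$
If $\eps=(1-r)/\sqrt r$, then $\eps^{-1}\CP_\eps(z)$ is $\sqrt r/(1+r)$ times the Poisson integral of $\Omega$ at $rz$. By Fatou's theorem it tends to $\pi\Omega'(z)$ almost everywhere. Hence $\Gamma_0v$ is orthogonal to $\ker\Omega'(z)$, which proves \eqref{e.range}.

Part (c) follows from \eqref{e.range} and \eqref{e.SX}. Moreover, almost everywhere $X_+\cap X_-=(S_++S_-)^{[\perp]}$ and $S_+\cap S_-=\{0\}$. Counting dimensions gives the multiplicity formula, and the assertions about $\mathcal A$ follow from it and from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ratio}]
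By \eqref{e.BL}, \eqref{e.rate}, and \eqref{e.eta2}, the following holds for $\Lambda_\sing$-almost every $z$: if $u\in\CG(z)$ and $[u,v]\ne0$, then
$$
\frac{\|u\|_{\pm,L}^2}{\|v\|_{\pm,L}^2}=O(F_L(z)),\qquad F_L(z)=\frac{B_L(z)}{L\,\Lambda(I_{1/L}(z))}.
$$
For Lebesgue almost every $z$, each $u\in S_\pm(z)$ has the form $\Psi^\pm a$. By \eqref{e.BL2}, \eqref{e.rate}, and \eqref{e.eta1}, it obeys the same estimate with
$$
F_L'(z)=B_L'(z)\sum_\pm\left\|s_\pm(\bar z)-s_\pm\big(\bar z/(1+L^{-1})\big)\right\|
$$
in place of $F_L$. Each of $F_L$ and $F_L'$ is the product of an $L^1$-bounded family and a family that tends to zero almost everywhere. So $F_L\to0$ in $\Lambda_\sing$-measure and $F_L'\to0$ in Lebesgue measure. Choose the subsequence $\{L_k\}$ so that both limits hold almost everywhere. This gives the assertion about $\CG(z)$ and the inclusion $S_\pm\subseteq R_\pm$.

By Fatou's lemma, $\liminf_kB_{L_k}'<\infty$ almost everywhere. At such $z$, let $u\in R_\pm$ and $v\in X_\pm$. If $[u,v]\ne0$, then \eqref{e.wr} gives $L_k=o(\|v\|_{\pm,L_k}^2)$, which is impossible. Hence $R_\pm\subseteq X_\pm^{[\perp]}=S_\pm$.
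\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.haus}(b)]
Let
$$
\mathcal T_\beta=\Big\{z:\limsup_{\eps\downarrow0}\eps^{-\beta}\Lambda(I_\eps(z))=\infty\Big\}.
$$
By the Rogers-Taylor theorem (see \cite[Section~4]{L96}), $h^\beta(\mathcal T_\beta)=0$, and the restriction of $\Lambda$ to the complement of $\mathcal T_\beta$ vanishes on $h^\beta$-null sets. So it suffices to show that $\CS_\beta\subseteq\mathcal T_\beta$ and $\Lambda(\mathcal T_\beta\setminus\CS_\beta)=0$.

The measure $\tr\Omega$ is the sum of the spectral measures of $\delta_0$ and $\CM^*\delta_0=\CE^*\CL\delta_0$, so $\tr\Omega\le2\Lambda$. If $z\notin\mathcal T_\beta$, a dyadic decomposition therefore gives $\CP_\eps(z)=O(\eps^\beta)$. By part (a), $\eps^\beta G(\eps,z)$ is bounded below by a positive constant, and $z\notin\CS_\beta$.

Fix $k\geq1$. By the Vitali covering theorem for Radon measures, $\Lambda$-almost all of $\mathcal T_\beta$ is covered by disjoint arcs $I=I_{\eps/2}(\zeta)$ with $\eps=\eps_I\le1/k$ and $\eps^\beta\le\Lambda(I)/k$. For $z\in I$ we have $\Omega(I)\le2\CP_\eps(z)$. For $\Lambda$-almost every $z\in I$ we also have $\Ran D(z)\subseteq\Ran\Omega(I)$. Writing $\Omega(I)^{-1}$ for the inverse on this range, we get
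$$
\eps^\beta\tr\big(\CP_\eps(z)^{-1}D(z)\big)\le g_k(z):=2\eps^\beta\tr\big(\Omega(I)^{-1}D(z)\big).
$$
Since $\int_ID\,d\Lambda=\Omega(I)$, we have $\int_{\mathcal T_\beta}g_k\,d\Lambda\le4\sum_I\eps_I^\beta\le8/k$. By Fatou's lemma, $\liminf_kg_k(z)=0$ for $\Lambda$-almost every $z\in\mathcal T_\beta$. At such $z$, part (a) shows that every $u\in\CG(z)$ satisfies the condition that defines $\CS_\beta$.
\end{proof}

\section{Proof of Theorem~\ref{t.counter}}\label{s.6}

Near a band edge, slowly varying coefficients make solutions large over a long interval and then return them to their original size. When $d\ge2$, this can be done in a subspace that is nearly orthogonal to one solution but not to another. We move the band edge across the circle, so that each spectral parameter is treated before it enters the gap. Slow deformations were used to produce large eigenfunctions in a different problem by Avila \cite{A15}.

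A \emph{word} is a finite sequence of coefficients, always indexed from $0$. Its transfer matrices are $T_n=A(\alpha_{n-1},\theta)\cdots A(\alpha_0,\theta)$. They satisfy $\|T_n^{-1}\|=\|T_n\|$. Let $Z_\phi=e^{i\phi J}$. We use three consequences of \eqref{e.transfer}.

First, modulation shifts the spectral parameter:
\begin{equation}\label{e.mod}
A(e^{-in\omega}\alpha,\theta)=Z_{(2n+1)\omega/4}\,A(\alpha,\theta-\omega)\,Z_{-(2n-1)\omega/4}.
\end{equation}
In a product over consecutive $n$, the inner factors $Z$ cancel.

Second, let $X$ be a partial isometry from $E\subseteq\C^d$ onto $F\subseteq\C^d$, and let $b\in\D$. If $F$ is identified with $E$ by $X$, then $A(bX,\theta)$ acts on $E\oplus F$ as the scalar transfer matrix $A(b,\theta)$ tensored with $1_E$. On $E^\perp\oplus F^\perp$ it acts as $Z_{\theta/2}$.

Third, in the scalar case with $0\le b<\sigma:=\sin(\theta/2)$,
\begin{equation}\label{e.diag}
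A(b,\theta)=e^{tY}Z_ke^{-tY},\qquad Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad\tanh2t=\frac b\sigma,
\end{equation}
where $k\in(0,\pi)$ and $\cos k=\cos(\theta/2)/\sqrt{1-b^2}$.

Fix a smooth $\chi:[0,1]\to[0,1]$ with $\chi(0)=\chi(1)=0$ and $\chi=1$ on $[\frac13,\frac23]$. The following is a standard adiabatic estimate.

\begin{lemma}\label{l.adiabatic}
Let $0<a<1$ and $\delta>0$. For the scalar word $(a\chi(n/N))_{0\le n<N}$, uniformly over $\theta$ with $\sigma\ge a+\delta$,
$$
T_N=Z_\phi+O(N^{-1}),\qquad\frac1N\sum_{n<N}T_n^*T_n=M\cdot1_2+O(N^{-1}),
$$
where $\phi=\phi(N,\theta)$ is real and $M=\int_0^1\sigma(\sigma^2-a^2\chi(x)^2)^{-1/2}\,dx$.
\end{lemma}

\begin{proof}
Let $t(x)$ and $k(x)$ be given by \eqref{e.diag} with $b=a\chi(x)$, and put $\phi_n=\sum_{m<n}k(m/N)$. Since $e^{2ik(x)}$ stays away from $1$, summation by parts shows that for smooth $g$,
\begin{equation}\label{e.osc}
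\sum_{m<n}g(m/N)Z_{2\phi_m}=O(1)\quad\text{uniformly in }n\le N.
\end{equation}
Write $T_n=e^{t(n/N)Y}Z_{\phi_n}E_n$. Then $E_0=1$ and, because $Z_{-\phi}Y=YZ_\phi$,
$$
E_{n+1}=(1+V_n+O(N^{-2}))E_n,\qquad V_n=-N^{-1}t'(n/N)\,YZ_{2\phi_{n+1}}.
$$
In particular, the $E_n$ are bounded. By \eqref{e.osc}, $\Sigma_n=\sum_{m<n}V_m$ is $O(N^{-1})$. So the increments of $(1-\Sigma_n)E_n$ are $O(N^{-2})$, and $E_n=1+O(N^{-1})$. The first claim follows from $t(1)=0$. The second follows from \eqref{e.osc} and
$$
T_n^*T_n=\cosh(2t(n/N))+\sinh(2t(n/N))\,YZ_{2\phi_n}+O(N^{-1}).\qedhere
$$
\end{proof}

Below, $|x\wedge y|^2=|x|^2|y|^2-|\ip xy|^2$, and we write $x=(x^1,x^2)\in\C^d\oplus\C^d$.

\begin{lemma}\label{l.sweep}
Let $d\ge2$, $0<a\le\frac14$, and $\kappa\ge1$, and let $I\subset\R$ be a closed interval of length $\pi$. There is a word with $\|\alpha_n\|\le a$ that has the following property. If $\theta\in I$ and $x,y\in\C^{2d}$ satisfy $|x|,|y|\le\kappa$ and $|x\wedge y|\ge1/\kappa$, then for some $L$ not exceeding the length of the word,
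$$
\sum_{n<L}|T_nx|^2\ge\kappa\Big(\kappa+\sum_{n<L}|T_ny|^2\Big).
$$
\end{lemma}

\begin{proof}
By \eqref{e.mod} we may take $I=[\frac\pi2,\frac{3\pi}2]$. Let $\ell$ be a large integer, and put
$$
h=1/\ell,\qquad\tau=1/\log\ell,\qquad\theta_a=2\arcsin a.
$$
Positive constants $c,C$ and implied constants depend only on $d,a,\kappa$, except that those in $O(N^{-1})$ may also depend on $\ell$. The word consists of levels $m=0,1,\ldots,5\ell$, in this order. The estimates for level $m$ are asserted only for $(m+1)h\le\theta\le\frac{3\pi}2$. The \emph{window} of level $m$ is the part of this range where $\theta\le(m+2)h$.

\textbf{Step 1: Tests.} Given unit vectors $p,q\in\C^d$, choose a partial isometry $X$ from $p^\perp$ onto $q^\perp$. A \emph{test} of level $m$ is the word
$$
a\chi(n/N)e^{-in(mh-\theta_a)}X,\qquad0\le n<N,
$$
followed by the same word with $qp^*$ in place of $X$. The shifted parameter $\theta-mh+\theta_a$ lies in $[\theta_a+h,\theta_a+\frac{3\pi}2]$, a compact subset of $(\theta_a,2\pi-\theta_a)$. So Lemma~\ref{l.adiabatic} applies.

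Each of the spaces $p^\perp\oplus q^\perp$ and $\C p\oplus\C q$ passes once through the scalar word and once through $N$ zero coefficients. The two spaces thus acquire the same phases, and the transfer matrix of the whole test has the form $Z_\phi+O(N^{-1})$. If $\Pi$ is the orthogonal projection onto $p^\perp\oplus q^\perp$, the first half of the test satisfies
\begin{equation}\label{e.test}
\frac1N\sum_{n<N}T_n^*T_n=M\Pi+(1-\Pi)+O(N^{-1}).
\end{equation}
In the window, $\sigma-a$ is comparable to $h$ at the shifted parameter, so that $ch^{-1/2}\le M\le Ch^{-1/2}$.

Fix a finite $h$-dense subset of the unit sphere of $\C^d$. A \emph{series} is a concatenation of tests, one for each pair $(p,q)$ of vectors from this set.

\textbf{Step 2: Mixers.} A test cannot separate $x$ from $y$ if both $x^1\wedge y^1$ and $x^2\wedge y^2$ vanish. The following words remove this degeneracy. For a matrix unit $X=e_re_{r'}^*$, the \emph{mixer} of level $m$ is
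$$
\tau he^{-inmh}X,\qquad0\le n<\ell.
$$
Put $\vartheta=\theta-mh\in[h,\frac{3\pi}2]$, so that $\sin(\vartheta/2)\ge c\vartheta$. By \eqref{e.mod} and \eqref{e.diag}, the transfer matrix of the mixer has norm at most
\begin{equation}\label{e.mixnorm}
\exp(C\tau h/\vartheta).
\end{equation}
Let $\hat X=\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$. Then $A(\tau hX,\vartheta)=Z_{\vartheta/2}-\tau h\hat X+O(\tau^2h^2)$, and hence
$$
A(\tau hX,\vartheta)^\ell=Z_{\ell\vartheta/2}-\tau\,\frac{\sin(\ell\vartheta/2)}{\ell\sin(\vartheta/2)}\,\hat X+O(\tau^2).
$$
In the window $\ell\vartheta/2\le1$. So there the transfer matrix of the mixer has the form
\begin{equation}\label{e.mix}
Z_\phi\begin{pmatrix}1&-\tau\bar gX^*\\-\tau gX&1\end{pmatrix}+O(\tau^2),\qquad\tfrac12\le|g|\le1.
\end{equation}

\textbf{Step 3: The word.} Level $m$ consists of $d^2+1$ series, separated by the $d^2$ mixers. We choose the numbers $N$ of the tests one after another, so large that
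\begin{itemize}
\item[(i)] all the errors $O(N^{-1})$ in Step 1 add up to at most $h$;
\item[(ii)] each $N$ exceeds $\sup_\theta\sum\|T_n\|^2$, where the sum is over the part of the whole word that precedes the test.
\end{itemize}

Fix $\theta\in I$, and let $m$ be a level whose window contains $\theta$. For $m'\le m$ we have $\theta-m'h\ge(m-m'+1)h$. By (i) and \eqref{e.mixnorm}, the transfer matrix from the start of the word to the start of any test or mixer of level $m$ has norm at most
$$
\exp\Big(h+C\tau\sum_{k=1}^{5\ell+1}\frac1k\Big)\le C.
$$
The same holds for its inverse. So the images $\xi,\upsilon$ of $x,y$ at any of these places satisfy $|\xi|,|\upsilon|\le C$ and $|\xi\wedge\upsilon|\ge c$.

\textbf{Step 4: Separation.} We claim that at the start of some series of level $m$,
$$
\Delta:=|\xi^1\wedge\upsilon^1|+|\xi^2\wedge\upsilon^2|\ge\tau^2.
$$
Suppose not, and consider the $d\times d$ matrix $\Xi=\xi^1(\upsilon^2)^\top-\upsilon^1(\xi^2)^\top$. Since
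$$
|\xi\wedge\upsilon|^2=|\xi^1\wedge\upsilon^1|^2+|\xi^2\wedge\upsilon^2|^2+\|\Xi\|_{\mathrm{HS}}^2,
$$
some column $\Xi e_r$ has length at least $c$ at the start of the level. As $d\ge2$, there is $r'$ with $|\Xi e_r\wedge e_{r'}|\ge c$. The matrices $Z_\phi$ leave both $\Xi$ and $\Delta$ unchanged. Therefore $\Xi$ varies by $O(\tau)$ within the level, and $\Delta=O(\tau^2)$ at the start of each mixer. By \eqref{e.mix}, the mixer with $X=e_re_{r'}^*$ changes $\xi^1\wedge\upsilon^1$, up to a phase, into
$$
\xi^1\wedge\upsilon^1-\tau\bar g\,\Xi e_r\wedge e_{r'}+O(\tau^2).
$$
So $\Delta\ge c\tau$ at the start of the next series. For large $\ell$ this is a contradiction, and the claim follows.

In the series given by the claim, choose the test for which $\upsilon^1$ and $\upsilon^2$ are within $Ch$ of $\C p$ and $\C q$, respectively. The earlier tests of the series act together as $Z_\phi+O(h)$. So at the start of the chosen test, $|\Pi\upsilon|\le Ch$ and $\Delta\ge\tau^2/2$. Since $\Delta\le C(|\Pi\xi|+|\Pi\upsilon|)$, we have $|\Pi\xi|\ge c\tau^2$. Let $L$ be the midpoint of this test in the whole word. By \eqref{e.test} and (ii),
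$$
\sum_{n<L}|T_nx|^2\ge(ch^{-1/2}\tau^4-C)N,\qquad\sum_{n<L}|T_ny|^2\le CN.
$$
As $h^{-1/2}\tau^4\to\infty$ when $\ell\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.counter}]
We define $\{\alpha_n\}_{n\ge0}$ in stages $k=1,2,\ldots$. Stage $k$ uses $a=1/(4k)$, so that $\alpha_n\to0$. Suppose that the first $n_k$ coefficients have been chosen. By compactness there is $\kappa\ge k$ such that, for all $\theta\in[0,2\pi]$ and all unit vectors $x,y$ with $|x\wedge y|\ge1/k$, the pair $T_{n_k}x,T_{n_k}y$ satisfies the hypotheses of Lemma~\ref{l.sweep} and $\sum_{n<n_k}|T_ny|^2\le\kappa$. Append the word given by that lemma, with $I=[0,\pi]$ for even $k$ and $I=[\pi,2\pi]$ for odd $k$.

To complete the stage, append one \emph{barrier} $(ae^{-in\omega}1_d)_{0\le n<2N}$ for each $\omega$ in a finite $a$-dense subset of $[0,2\pi]$. For $|\theta-\omega|\le a$, the scalar matrix $A(a,\theta-\omega)$ has determinant $1$ and trace at least $2\cos(a/2)/\sqrt{1-a^2}>2$. Let $\lambda>1$ be its larger eigenvalue. Number the barriers of all stages consecutively, and choose $N$ for the $j$-th barrier so that $\lambda^N\ge2^j$ whenever $|\theta-\omega|\le a$.

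Finally, put $\alpha_{-1-n}=-\alpha_n^*$ for $n\ge0$. If $\mathsf S$ exchanges the two components of $\C^d\oplus\C^d$, then $\mathsf SA(\alpha,\theta)^{-1}\mathsf S=A(-\alpha^*,\theta)$. So $\mathsf S\Phi_{-n}$ satisfies the same recursion for $n\geq0$ as $\Phi_n$, and the arguments below apply on both half lines.

Let $u,v$ be independent solutions at $e^{i\theta}$, $\theta\in[0,2\pi]$, normalized so that $|\Phi_0(u)|=|\Phi_0(v)|=1$. For infinitely many $k$, stage $k$ contains an $L$ with
$$
\sum_{n<L}|\Phi_n(u)|^2\ge k\sum_{n<L}|\Phi_n(v)|^2.
$$
By \eqref{e.ident}, $\sum_{n<L}|\Phi_n(u)|^2$ differs from $2\|u\|_{+,L}^2$ by at most $1$, and likewise for $v$. This proves the assertion about ratios. It also excludes eigenvalues, since the ratio stays bounded if $u\in\ell^2$.

We exclude absolutely continuous spectrum by the method of \cite{LS99}. Let the $j$-th barrier lead from site $m_j$ to site $m_j'$, and let $|\theta-\omega|\le a$ for this barrier. For $A=A(a1_d,\theta-\omega)$ we have $A^N+A^{-N}=\lambda^N+\lambda^{-N}$. Applying this at the midpoint of the barrier and using \eqref{e.mod}, we find that every solution $v$ obeys
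$$
|\Phi_{m_j}(v)|+|\Phi_{m_j'}(v)|\ge2^j\,|\Phi_{m_j+N}(v)|\ge2^j\,|[v,v]|^{1/2}.
$$
For each $\theta$ this holds for infinitely many $j$. Now take $v=\Psi^+e_r$. By Lemma~\ref{l.weyl}(b) and \eqref{e.ident}, the left side is bounded in $L^2(d\theta)$, and so it is $o(2^j)$ almost everywhere. Hence $[v,v]=0$, that is, $|s_+e_r|=1$, for each $r$. The contraction $s_+$ is therefore unitary almost everywhere, and so is $s_-$. By \eqref{e.SX}, $\dim S_\pm=d$ almost everywhere, and Theorem~\ref{t.main}(b) gives $\Lambda_\ac=0$.
\end{proof}

\section{Proof of the Corollaries}\label{s.7}

\begin{proof}[Proof of Corollary~\ref{c.span}]
If $z\in\mathcal B$, an element of $S_+(z)\cap S_-(z)$ has zero Wronskian with every solution, and so it vanishes. Thus $\mathcal B\cap\CS=\emptyset$ and $\Lambda_\sing(\mathcal B)=0$. For Lebesgue almost every $z$, \eqref{e.SX} and Theorem~\ref{t.main}(a) show that $X_++X_-=(S_+\cap S_-)^{[\perp]}$ is the space of all solutions. So $\mathcal B$ has full Lebesgue measure.
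\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.jacobi}]
The discussion of generalized eigenfunctions, Lemma~\ref{l.var}, and the cutoff estimate apply to $H$ as they stand. The CMV structure entered the proofs only through Lemmas~\ref{l.two} and~\ref{l.weyl}, so we supply their analogues. Put
$$
\Gamma_ky=2^{-1/2}\left(C_{k-1}^*y_{k-1}-iy_k,\ C_{k-1}^*y_{k-1}+iy_k\right),
$$
and define $U$, $W_k$, inputs, and outputs as before. Then $W_0$ is the stated Wronskian, and Green's formula reads
$$
W_k(x,y)-W_{k+1}(x,y)=i\ip{x_k}{(Hy)_k}-i\ip{(Hx)_k}{y_k}.
$$

Let $z\in\R$ and $f=(H-z)y$. We have $|W_k(v,y)|\le\|H\|(|v_{k-1}||y_k|+|v_k||y_{k-1}|)$. Averaging over the $L-1$ pairs of adjacent sites gives \eqref{e.first}, with $4\|H\|$ in place of $6$. Formula \eqref{e.voc} becomes $y_n=U_nc_n$ and $J(c_k-c_{k+1})=iU_k^*f_k$, which gives \eqref{e.second}.

Let $H_\pm$ be the compression of $H$ to $\Z_\pm$, and let $\delta_n$ embed $\C^d$ at site $n$. Put $Q_+=\delta_0$, $Q_-=\delta_{-1}C_{-1}$, and $T=H_\pm-iQ_\pm Q_\pm^*$. For $\operatorname{Im}\lambda>0$, the sequences
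$$
\sqrt2\,(T-\lambda)^{-1}Q_\pm a,\qquad\sqrt2\,(T^*-\bar\lambda)^{-1}Q_\pm b
$$
are, up to unimodular constants, the restrictions to $\Z_\pm$ of a solution $y$ at $\lambda$ with input $a$ and of a solution at $\bar\lambda$ with output $b$. Let $s_\pm(\lambda)a$ be the output of $y$. Green's formula shows that the second solution has input $s_\pm(\lambda)^*b$ and that
$$
2\operatorname{Im}\lambda\,\|y\|_\pm^2=|a|^2-|s_\pm(\lambda)a|^2.
$$
This replaces Lemma~\ref{l.weyl}(a), and (c) follows as before. If $\varphi(t)$ is $e^{-itT}\varphi$ or $e^{itT^*}\varphi$, then $\frac d{dt}\|\varphi(t)\|^2=-2|Q_\pm^*\varphi(t)|^2$. Hence $2\int_0^\infty|Q_\pm^*\varphi(t)|^2\,dt\le\|\varphi\|^2$. Writing the resolvents as Laplace transforms and applying Plancherel's theorem, we see that the boundary values of the entries of both sequences are bounded in $L^2(\R)$, uniformly in the site. This replaces Lemma~\ref{l.weyl}(b).

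The proofs of Theorems~\ref{t.main} and~\ref{t.ratio} and of Corollary~\ref{c.span} now apply, with $y^\eps$ in \eqref{e.eta1} taken at $\lambda=z+i\eps$, and with convergence in Lebesgue measure replaced by convergence with respect to $(1+z^2)^{-1}dz$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A15} A.~Avila, On the Kotani-Last and Schr\"odinger conjectures, \emph{J. Amer. Math. Soc.} \textbf{28} (2015), 579--616.

\bibitem{AJ11} A.~Avila, S.~Jitomirskaya, H\"older continuity of absolutely continuous spectral measures for one-frequency Schr\"odinger operators, \emph{Comm. Math. Phys.} \textbf{301} (2011), 563--581.

\bibitem{DKL00} D.~Damanik, R.~Killip, D.~Lenz, Uniform spectral properties of one-dimensional quasicrystals, III. $\alpha$-continuity, \emph{Comm. Math. Phys.} \textbf{212} (2000), 191--204.

\bibitem{DPS08} D.~Damanik, A.~Pushnitski, B.~Simon, The analytic theory of matrix orthogonal polynomials, \emph{Surv. Approx. Theory} \textbf{4} (2008), 1--85.

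\bibitem{DT05} D.~Damanik, S.~Tcheremchantsev, Scaling estimates for solutions and dynamical lower bounds on wavepacket spreading, \emph{J. Anal. Math.} \textbf{97} (2005), 103--131.

\bibitem{G89} D.~Gilbert, On subordinacy and analysis of the spectrum of Schr\"odinger operators with two singular endpoints, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{112} (1989), 213--229.

\bibitem{GP87} D.~Gilbert, D.~Pearson, On subordinacy and analysis of the spectrum of one-dimensional Schr\"odinger operators, \emph{J. Math. Anal. Appl.} \textbf{128} (1987), 30--56.

\bibitem{GDO} S.~Guo, D.~Damanik, D.~C.~Ong, Subordinacy theory for extended CMV matrices, arXiv:2005.04696.

\bibitem{JL99} S.~Jitomirskaya, Y.~Last, Power-law subordinacy and singular spectra, I. Half-line operators, \emph{Acta Math.} \textbf{183} (1999), 171--189.

\bibitem{JL00} S.~Jitomirskaya, Y.~Last, Power-law subordinacy and singular spectra, II. Line operators, \emph{Comm. Math. Phys.} \textbf{211} (2000), 643--658.

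\bibitem{KP92} S.~Khan, D.~Pearson, Subordinacy and spectral theory for infinite matrices, \emph{Helv. Phys. Acta} \textbf{65} (1992), 505--527.

\bibitem{KKL03} R.~Killip, A.~Kiselev, Y.~Last, Dynamical upper bounds on wavepacket spreading, \emph{Amer. J. Math.} \textbf{125} (2003), 1165--1198.

\bibitem{KL00} A.~Kiselev, Y.~Last, Solutions, spectrum, and dynamics for Schr\"odinger operators on infinite domains, \emph{Duke Math. J.} \textbf{102} (2000), 125--150.

\bibitem{L96} Y.~Last, Quantum dynamics and decompositions of singular continuous spectra, \emph{J. Funct. Anal.} \textbf{142} (1996), 406--445.

\bibitem{LS99} Y.~Last, B.~Simon, Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators, \emph{Invent. Math.} \textbf{135} (1999), 329--367.

\bibitem{L23} N.~Levi, Subordinacy theory on star-like graphs, \emph{J. Spectr. Theory} \textbf{13} (2023), 427--449.

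\bibitem{L25} N.~Levi, On fractal continuity properties of certain one-dimensional Schr\"odinger operators, arXiv:2505.07129.

\bibitem{LYZ} X.~Li, J.~You, Q.~Zhou, Exact local distribution of the absolutely continuous spectral measure, arXiv:2407.09278.

\bibitem{M95} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{MS} M.~Moszy\'nski, G.~\'Swiderski, Barrier nonsubordinacy and absolutely continuous spectrum of block Jacobi matrices, arXiv:2301.00204.

\bibitem{MO14} P.~Munger, D.~C.~Ong, The H\"older continuity of spectral measures of an extended CMV matrix, \emph{J. Math. Phys.} \textbf{55} (2014), 093507.

\bibitem{OC} F.~V.~Oliveira, S.~L.~Carvalho, Criteria for the absolutely continuous spectral components of matrix-valued Jacobi operators, arXiv:2108.12485.

\bibitem{S05} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 2: Spectral Theory}, American Mathematical Society, 2005.

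\bibitem{WXZ} Z.~Wang, D.~Xu, Q.~Zhou, Subordinacy theory for long-range operators: hyperbolic geodesic flow insights and monotonicity theory, arXiv:2506.23098.

\end{thebibliography}

\end{document}
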